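\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the entanglement entropy of inhomogeneous XX chains and trapped Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the formula predicted by conformal field theory in curved space, additive constant included, for the ground-state R\'enyi entropies of XX chains with slowly varying couplings and of one-dimensional trapped Fermi gases whose classically allowed region is an interval. The proof rests on diagonalizing one by one the factors of a slowly varying product of transfer matrices, which reduces the problem to the asymptotics of a Toeplitz determinant.
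\end{abstract}
\maketitle

According to a widely used prediction of Dubail, St\'ephan, Viti and Calabrese~\cite{DSVC}, the entanglement entropy of one-dimensional free fermions in a slowly varying background is that of a homogeneous system in a box, provided that distances are measured by the travel time at the local Fermi velocity and the ultraviolet cutoff is given its local value. The prediction agrees with numerical data for many traps and spin chains~\cite{DSVC,RDRCS,FG21}. To our knowledge, it has been derived from the microscopic Hamiltonian only when the problem reduces exactly to determinants of Toeplitz or Hankel type, as for homogeneous systems~\cite{JK,FC,CMV} and the harmonic trap~\cite{CLM,Ch}. For a general potential varying on a length scale $N$, Deleporte and Lambert~\cite{DL} found the leading term of the particle number variance, and bounded the von Neumann entropy between multiples of $\log N$ and of $\log N\log\log N$. They also conjectured a Widom-type formula for the coefficient of $\log N$, on which see the recent preprint~\cite{MZ}. In one dimension this coefficient does not depend on the background, whose effect first appears at order one. Here we prove the prediction up to an error $o(1)$, for every R\'enyi index and any number of cuts, both on the lattice and in the continuum.

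The result bears on two further questions. One is the asymptotic form of the entropy of an inhomogeneous XX chain at arbitrary filling and magnetic field, which was left open in Ref.~\cite{ZFG}. The other is the constant term in the number variance of a trapped gas, for which a formula was obtained by physical arguments by Smith, Le Doussal, Majumdar and Schehr~\cite{SLMS}. Our method comes from the proof by Enciso, Finkel and Gonz\'alez-L\'opez~\cite{EFG} that spin chains of Haldane--Shastry type have a Gaussian level density. They control a long product of transfer matrices by diagonalizing each factor and observing that consecutive eigenbases almost coincide. In their problem the mismatches add up to $o(1)$. In ours they add up to $O(1)$, and we shall dispose of them by oscillation at real energies and by exponential decay at complex ones.

We deal with two models. Under the Jordan--Wigner transformation, the open XX chain with couplings $J_n=J(n/N)$ and magnetic field $B_n=B(n/N)$ becomes a system of free fermions with one-particle Hamiltonian
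\begin{equation}\label{chain}
(H\psi)_n=-J_n\psi_{n+1}-J_{n-1}\psi_{n-1}+B_n\psi_n,\qquad 1\le n\le N,\quad \psi_0=\psi_{N+1}=0.
\end{equation}
Here $J$ and $B$ are real and continuous on $[0,1]$, and $J>0$ on $(0,1)$. The one-particle Hamiltonian of the trapped gas is
\begin{equation}\label{gas}
H=-\partial_y^2+V(y/N)\quad\text{on }L^2(\mathbb R),
\end{equation}
where $V$ is continuous and $V(x)\to+\infty$ as $|x|\to\infty$. In the variable $x=y/N$ this is a semiclassical operator with $\hbar=1/N$. In both models we fill the levels not exceeding $\mu_N$, where $\mu_N$ is any sequence with a limit $\mu$, and call $P$ the projection onto these levels.

Set $\Delta=2J-|B-\mu|$ for the chain and $\Delta=\mu-V$ for the gas. We assume that $\Delta$ is positive in the interior of an interval $[x_-,x_+]$ and negative outside this interval. In a neighborhood of $[x_-,x_+]$ the coefficients are assumed piecewise $C^2$, with $J>0$. Each endpoint $x_\pm$ is either an end of the chain at which $\Delta>0$, or a simple turning point. By the latter we mean a point, other than an end of the chain, near which the coefficients are $C^2$ and at which $\Delta=0\ne\Delta'$. The local Fermi momentum $k$, velocity $v$ and cutoff $\eta$ are the positive functions on $(x_-,x_+)$ given by
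\[
\begin{cases}
B-2J\cos k=\mu\ \ (k<\pi),\quad v=2J\sin k,\quad \eta=\sin k,&\text{for the chain},\\
k^2+V=\mu,\quad v=2k,\quad \eta=k,&\text{for the gas},
\end{cases}
\]
and we put
\[
T=\int_{x_-}^{x_+}\frac{dx}{v(x)},\qquad \theta(x)=\frac\pi T\int_{x_-}^{x}\frac{dx'}{v(x')}.
\]

We cut the system at points $\ell_1,\dots,\ell_m$ such that $\ell_j/N\to x_j$, with $x_-<x_1<\dots<x_m<x_+$, and write $\theta_j=\theta(x_j)$. If $Q_j$ is the projection onto $n\le\ell_j$ (or $y\le\ell_j$), then $Q=\sum_j(-1)^{m-j}Q_j$ projects onto the subsystem made of alternate pieces. Let $A=PQ(1-P)$, so that $AA^\dagger=PQP-(PQP)^2$. The R\'enyi entropy of the subsystem is~\cite{Pe}
\[
S_\al=\tr g_\al(AA^\dagger),\qquad g_\al\big(\la(1-\la)\big)=\frac{\log[\la^\al+(1-\la)^\al]}{1-\al},
\]
and the von Neumann entropy $S_1$ is its limit as $\al\to1$. For a single block ($m\le2$) this fermionic entropy is also that of the spins.

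It is convenient to allow more general functions than $g_\al$. For $0<\de<1$, let $\cF_\de$ be the space of real functions $g\in C[0,\frac14]\cap C^2(0,\frac14]$ such that $g(0)=0$ and
\[
\|g\|=|g'(\tfrac14)|+\int_0^{1/4}\rho^{1-\de}|g''(\rho)|\,d\rho<\infty .
\]
Polynomials without constant term are dense in $\cF_\de$, as one sees by approximating $g''$ in $L^1(\rho^{1-\de}d\rho)$. Moreover,
\begin{equation}\label{repr}
g=g'(\tfrac14)f_{1/4}-\int_0^{1/4}g''(\rho)f_\rho\,d\rho,\qquad f_\rho(\nu)\equiv\min(\nu,\rho)\le\rho^{1-\de}\nu^\de ,
\end{equation}
so that $|g(\nu)|\le\|g\|\nu^\de$. Hence the linear functionals
\begin{equation}\label{AU}
\cA(g)=\frac2\pi\int_{-\infty}^\infty g\Big(\frac1{4\cosh^2\pi s}\Big)ds,\qquad
\Upsilon(g)=-\frac2\pi\int_{-\infty}^\infty g\Big(\frac1{4\cosh^2\pi s}\Big)\Re\Psi\big(\tfrac12+is\big)\,ds,
\end{equation}
where $\Psi$ is the digamma function, are continuous on $\cF_\de$.

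Our main result is the following. \emph{Under the above assumptions, for both models and every $g\in\cF_\de$ we have, as $N\to\infty$,}
\begin{equation}\label{main}
\tr g(AA^\dagger)=\tfrac12\,\cA(g)\,\cL+\tfrac m2\,\Upsilon(g)+o(1),
\end{equation}
\emph{where}
\begin{equation}\label{L}
\cL=\sum_{j=1}^m\log\Big[\frac{4NT}\pi\,v(x_j)\,\eta(x_j)\sin\theta_j\Big]
-2\sum_{j<j'}(-1)^{j+j'}\log\frac{\sin\frac12(\theta_{j'}-\theta_j)}{\sin\frac12(\theta_{j'}+\theta_j)}.
\end{equation}
The function $g_\al$ is analytic at $1/4$ because of the symmetry $\la\leftrightarrow1-\la$, and it belongs to $\cF_\de$ for $\de<\min(\al,1)$. The substitution $\la=(1+e^{2\pi s})^{-1}$ gives $\cA(g_\al)=(1+1/\al)/6$. Thus, \emph{for all $\al>0$,}
\begin{equation}\label{S}
S_\al=\frac1{12}\Big(1+\frac1\al\Big)\cL+\frac m2\,\Upsilon(g_\al)+o(1).
\end{equation}
For $m=1,2$ this is the prediction of Ref.~\cite{DSVC} (Eqs.~(16), (27) and (35) there), completed by its additive constant. The number $\Upsilon(g_\al)$ is the constant found by Jin and Korepin~\cite{JK} for the homogeneous chain, as Eq.~\eqref{toep} below shows.

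The first step of the proof is to express $A$ through the currents across the cuts. We start with the chain. In what follows $c$ and $C$ are positive constants independent of $N$, and $k_n$, $v_n$ are the values of $k$, $v$ at $n/N$, computed with $\mu_N$ in place of $\mu$. Define
\begin{equation}\label{R}
R_n=\frac1{\sqrt{v_n}}\begin{pmatrix}e^{-ik_n/2}&e^{ik_n/2}\\ e^{ik_n/2}&e^{-ik_n/2}\end{pmatrix},\qquad \det R_n=-\frac i{J_n}.
\end{equation}
Let $W\psi\in\mathbb C^{2m}$ consist of the $m$ pairs $R_{\ell_j}^{-1}(\psi_{\ell_j},\psi_{\ell_j+1})^{\mathsf T}$, which are the amplitudes of the right- and left-moving waves at the cuts. We label the components by $b=(j,\pm)$, and set
\[
\si_{(j,\pm)}=\pm(-1)^{m-j},\qquad \vt_{(j,\pm)}=\pm\theta_j,\qquad \si=\operatorname{diag}(\si_b),\qquad h=H-\mu_N.
\]
Since $\langle\phi,i[Q_j,H]\psi\rangle=iJ_\ell(\bar\phi_{\ell+1}\psi_\ell-\bar\phi_\ell\psi_{\ell+1})$ with $\ell=\ell_j$, Eq.~\eqref{R} gives the first of the relations
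\begin{equation}\label{comm}
i[Q,h]=W^\dagger\si W,\qquad \|W\|\le C,\qquad |h|\ge c/N .
\end{equation}
The second one is clear, and the third will be achieved below by moving $\mu_N$ without changing $P$. Let $P_\pm$ be the projections onto $\pm h>0$, so that $A=P_-QP_+$. By Eq.~\eqref{comm} we have $i(|h|A+A|h|)=P_-W^\dagger\si WP_+$, whence
\begin{equation}\label{Aint}
A=-i\int_0^\infty e^{-t|h|}P_-W^\dagger\si WP_+e^{-t|h|}\,dt .
\end{equation}
Factorizations of this kind were used for products of spectral projections by Pushnitski~\cite{Pu}. Equation~\eqref{Aint} reduces the problem to the study of the nonnegative matrices
\begin{equation}\label{M}
K_\pm(t)=We^{-t|h|}P_\pm W^\dagger,\qquad M_\pm(t)=tK_\pm(t).
\end{equation}

Consider, for instance, a single cut in the infinite homogeneous chain with coupling $J$ and Fermi momentum $\ka$. The plane wave $e^{ip(n-\ell-1/2)}$ has energy $JE_\ka(p)$ and is mapped by $W$ to $\sqrt J\,w(p)$, where
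\begin{equation}\label{w}
E_\ka(p)=2(\cos\ka-\cos p),\qquad w_\pm(p)=\sqrt{\frac2{\sin\ka}}\,\sin\frac{\ka\pm p}2 .
\end{equation}
Hence in this case $M_\pm(t)=U^\ka_\pm(Jt)$, with
\begin{equation}\label{U}
U_\pm^\ka(t)=\frac t{2\pi}\int_{|p|<\pi,\ \pm E_\ka(p)>0}w(p)w(p)^{\mathsf T}e^{-t|E_\ka(p)|}\,dp .
\end{equation}
At $p=\ka$ and $p=-\ka$ the matrix $ww^{\mathsf T}/|E_\ka'|$ equals $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$, respectively. Therefore $U_\pm^\ka(t)=(2\pi)^{-1}I+O(1/t)$ for large $t$, while $U^\ka_\pm(t)=O(t)$ for small $t$, both locally uniformly in $\ka\in(0,\pi)$.

We shall establish two properties of the inhomogeneous models. The first is that at short times each cut sees a homogeneous chain:
\begin{equation}\label{UV}
M_\pm(t)=\bigoplus_jU_\pm^{\ka_j}(\tilde J_jt)+O\big(\sqrt{t/N}\,\big),\qquad 0<t\le N,
\end{equation}
where the parameters $(\ka_j,\tilde J_j)$ converge in $(0,\pi)\times(0,\infty)$ and
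\begin{equation}\label{match}
2\tilde J_j\sin^2\ka_j\to v(x_j)\eta(x_j).
\end{equation}
The second is that at times of order $N$ only $T$ and the angles $\theta_j$ matter. More precisely, every subsequence has a further subsequence along which, for all $t>0$,
\begin{equation}\label{IR}
M_\pm(Nt)\to\Phi\,Y_\pm(\pi t/T)\,\Phi^\dagger,\qquad
[Y_\pm(t)]_{bb'}\equiv\frac t{2\pi}\sum_{l\in\mathbb Z+\frac12,\ \pm l>0}e^{-t|l|+il(\vt_b-\vt_{b'})},
\end{equation}
where $\Phi$ is a constant diagonal unitary matrix.

We now come to the transfer matrices, beginning with real energies. Fix $\om>0$ and a compact interval $\mathcal I$ on which $\Delta>0$. Let $\psi$ be a real solution of the recurrence $H\psi=E\psi$, with no boundary condition imposed for the moment. All estimates will be uniform for $|E-\mu_N|\le\om/N$. We have
\[
\begin{pmatrix}\psi_n\\ \psi_{n+1}\end{pmatrix}=\cT_n\begin{pmatrix}\psi_{n-1}\\ \psi_n\end{pmatrix},\qquad
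\cT_n=\begin{pmatrix}0&1\\ -J_{n-1}/J_n&(B_n-E)/J_n\end{pmatrix}.
\]
For $n/N\in\mathcal I$ we define the complex amplitude $a_n$ by $(\psi_n,\psi_{n+1})^{\mathsf T}=R_n(a_n,\bar a_n)^{\mathsf T}$. Up to $O(1/N)$, the matrix $R_n$ diagonalizes $\cT_n$ and coincides with $R_{n-1}$. The amplitudes are therefore propagated by
\begin{equation}\label{step}
R_n^{-1}\cT_nR_{n-1}=\begin{pmatrix}\al_n&\be_n\\ \bar\be_n&\bar\al_n\end{pmatrix}
=\begin{pmatrix}e^{ik_n}&0\\0&e^{-ik_n}\end{pmatrix}+\frac1N\,Z(n/N)+O(N^{-2}),
\end{equation}
where $Z$ is uniformly bounded and Lipschitz by Taylor's formula. (We may work on each $C^2$ piece separately, since the finitely many steps across a corner change $|a_n|$ by a factor $1+O(1/N)$.) In particular, the numbers $|a_n|$ have bounded ratios on $\mathcal I$, and
\[
a_n^2-a_{n-1}^2=(e^{2ik_n}-1)\,a_{n-1}^2+O(|a_n|^2/N).
\]
As $e^{2ik_n}$ stays away from $1$, a summation by parts shows that
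\begin{equation}\label{osc}
\sum_n\zeta(n/N)\,a_n^2=O\big(\max|a_n|^2\big)
\end{equation}
for any bounded Lipschitz function $\zeta$ and any range of consecutive sites in $N\mathcal I$. By Eq.~\eqref{R} the matrix~\eqref{step} has determinant exactly $1$, so that
\[
|a_n|^2-|a_{n-1}|^2=2|\be_n|^2|a_{n-1}|^2+2\Re\big(\al_n\bar\be_na_{n-1}^2\big).
\]
Summing over $n$ and using Eqs.~\eqref{step} and~\eqref{osc}, we find that $|a_n|$ is constant on $\mathcal I$ up to a factor $1+O(1/N)$. We also have $v_n\psi_n^2=2|a_n|^2+2\Re(e^{-ik_n}a_n^2)$. A second application of Eq.~\eqref{osc} thus gives, for any $\ell\in N\mathcal I$,
\begin{equation}\label{bulk}
\sum_{n/N\in\mathcal I}\psi_n^2=2N|a_\ell|^2\Big(\int_{\mathcal I}\frac{dx}v+o(1)\Big).
\end{equation}

Suppose now that $\psi_0=0$ and $\psi_1=1$. We claim that
\begin{equation}\label{mass}
\sum_{n\le\ell_j}\psi_n^2=2N|a_{\ell_j}|^2\Big(\frac{T\theta_j}\pi+o(1)\Big).
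\end{equation}
If $x_-=0$ this is Eq.~\eqref{bulk}. If $x_-$ is a turning point, put $n_0=\lfloor N(x_--\vep)\rfloor$ and $n_1=\lfloor N(x_-+\vep)\rfloor$. It is then enough to show that, for small $\vep$ and $N>N(\vep)$,
\begin{equation}\label{turn}
\sum_{n\le n_1}\psi_n^2\le C\sqrt\vep\,N|a_{n_1}|^2,
\end{equation}
with $C$ independent of $\vep$. Changing the signs of $B$, $E$ and $\mu_N$ and multiplying $\psi_n$ by $(-1)^n$ does not alter $|a_n|$. We may therefore assume that $q=B-\mu-2J$ is positive on $[0,x_-)$, with $q(x_-)=0>q'(x_-)$. Set
\[
q_n=B_n-E-J_n-J_{n-1},\qquad \pi_n=J_n(\psi_{n+1}-\psi_n),\qquad \cE_n=\pi_n^2-J_nq_n\psi_n\psi_{n+1}.
\]
The recurrence reads $\pi_n-\pi_{n-1}=q_n\psi_n$, and implies the identity
\[
\cE_n-\cE_{n-1}=(q_{n-1}-q_n)J_{n-1}\psi_{n-1}\psi_n-q_n(J_n-J_{n-1})\psi_n^2 .
\]
For $n_0\le n\le n_1$ we have $q_n=O(\vep)$, and the second differences of $q_n$ are $O(N^{-2})$. Adding two consecutive identities and using the recurrence again, we obtain
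\[
\cE_{n+1}-\cE_{n-1}=(q_{n-1}-q_n)(B_n-E)\psi_n^2+O(\vep/N)(\psi_n^2+\psi_{n+1}^2).
\]
The coefficient of $\psi_n^2$ in the first term is at least $c/N$. Hence, for small $\vep$,
\begin{equation}\label{window}
\Sigma\equiv\sum_{n=n_0}^{n_1}\psi_n^2\le CN\big(|\cE_{n_0-1}|+|\cE_{n_0}|+|\cE_{n_1}|+|\cE_{n_1+1}|\big)+C\psi_{n_1+1}^2 .
\end{equation}
At $n=n_1,n_1+1$ both $k_n$ and $v_n$ are of exact order $\sqrt\vep$. There $\psi_n^2,\psi_{n+1}^2\le C|a_n|^2/\sqrt\vep$ and $\pi_n^2\le C\sqrt\vep\,|a_n|^2$, so that $|\cE_n|\le C\sqrt\vep\,|a_n|^2$. For $1\le n\le N(x_--\vep/2)$ we have $q_n\ge c_\vep>0$, and by induction $\pi_n\ge c_\vep\psi_n>0$. Thus $\psi_n$ grows at least geometrically in this range. Consequently $\cE_{n_0-1}$, $\cE_{n_0}$ and $\sum_{n<n_0}\psi_n^2$ are exponentially small in $N$ compared with $\Sigma$. Equation~\eqref{turn} now follows from Eq.~\eqref{window}, and the claim is proved.

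Equation~\eqref{mass} determines the spectrum near the Fermi level. Indeed, by Green's identity and Eq.~\eqref{R},
\begin{equation}\label{green}
\sum_{n\le\ell}\psi_n^2=J_\ell\big(\psi_{\ell+1}\partial_E\psi_\ell-\psi_\ell\partial_E\psi_{\ell+1}\big)=2|a_\ell|^2\,\partial_E\arg a_\ell ,
\end{equation}
and hence $\partial_E\arg a_{\ell_j}=NT\theta_j/\pi+o(N)$. The same argument, run from the other end, shows that this derivative equals $-NT(1-\theta_j/\pi)+o(N)$ for the solution satisfying the right boundary condition. Now $E$ is an eigenvalue exactly when the two phases agree modulo $\pi$. Within any distance $\om/N$ of $\mu_N$ the levels are therefore spaced by $(\pi+o(1))/(NT)$.

We move $\mu_N$ to the midpoint between the last filled level and the first empty one. This changes neither $P$ nor $\mu$, so the preceding estimates apply to the new sequence, and now $|h|\ge c/N$. The eigenvalues of $h$ near zero are $\pi l/(NT)+o(1/N)$, with $l\in\mathbb Z+\frac12$. By Eqs.~\eqref{mass} and~\eqref{green} and their right-hand analogs, for each fixed $l$ the normalized eigenvector $\psi^l$ satisfies
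\begin{equation}\label{modes}
(W\psi^l)_b=(2NT)^{-1/2}\big[e^{i(\varphi_b+l\vt_b)}+o(1)\big],
\end{equation}
where the phases $\varphi_b$ depend on $N$ but not on $l$. Choose a subsequence along which the numbers $e^{i\varphi_b}$ converge. Then Eq.~\eqref{modes} gives Eq.~\eqref{IR} term by term. The levels with $|h|>\om/N$ contribute at most
\begin{equation}\label{tail}
2e^{-\om t/2}M_\pm(Nt/2)
\end{equation}
to $M_\pm(Nt)$. Thus Eq.~\eqref{IR} holds as soon as $M_\pm$ is uniformly bounded. This will follow from Eq.~\eqref{UV} (see Eq.~\eqref{bounds} below).

To prove Eq.~\eqref{UV} we pass to complex energies. Let $\cG(z)=W(h-z)^{-1}W^\dagger$. Let $\cG_0(z)$ be the direct sum of the analogous $2\times2$ matrices for the $m$ infinite chains whose coefficients are frozen at the points $\ell_j$. We take $z$ on the boundary of the square with vertices $0$, $\Lambda(1\pm i)$, $2\Lambda$, or on its mirror image in the imaginary axis. The constant $\Lambda$ is chosen to exceed the norms of $h$ and of all the frozen operators by at least $1$. For $x$ in a small fixed neighborhood of $x_j$, the frozen transfer matrix has eigenvalues $\zeta^{\pm1}$, where
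\[
J(x)(\zeta+\zeta^{-1})=B(x)-\mu_N-z,\qquad c\le|\zeta|\le1-c|z| .
\]
Moreover, $\zeta$ stays away from $\pm1$ and is uniformly Lipschitz in $x$. Near $z=0$ these assertions hold because $\zeta=\exp[\pm i(k+z/v+O(z^2))]$, and elsewhere because the contour keeps away from the band.

For $s\in\{\ell_j,\ell_j+1\}$, let $e_s$ be the corresponding basis vector and set
\[
f_n=\frac{\chi(n/N)}{[J(\zeta^{-1}-\zeta)](\ell_j/N)}\prod_{\min(n,s)<n'\le\max(n,s)}\zeta(n'/N).
\]
Here $\chi$ is a smooth cutoff that equals $1$ near $x_j$, is supported in the above neighborhood, and vanishes near the other cuts. For frozen coefficients and $\chi=1$ this formula is exactly $(h-z)^{-1}e_s$. In particular, $\cG_0$ is bounded on the contour. In the actual chain $Wf$ differs from its frozen value by $O(1/N)$, and
\begin{equation}\label{param}
(h-z)f=e_s+\tilde f,\qquad |\tilde f_n|\le \frac CN\,e^{-c|z||n-s|},\qquad \|\tilde f\|\le\frac C{N\sqrt{|z|}} .
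\end{equation}
Put $X(z)=\|W(h-z)^{-1}\|$. On the sides of the square meeting at the origin we have $X^2=\|\Im\cG\|/|\Im z|$, and on the other two $X$ is bounded. Since the columns of $W^\dagger$ are bounded combinations of the vectors $e_s$, Eq.~\eqref{param} yields
\[
\|\cG-\cG_0\|\le\frac CN+\frac{CX}{N\sqrt{|z|}}\le\frac{C\,(1+\|\cG\|)^{1/2}}{N|z|}.
\]
For $|z|\ge1/N$ it follows that $\cG$ is bounded, and then that $\cG-\cG_0=O(1/(N|z|))$. For $|z|<1/N$, let $z_0$ be the point of modulus $1/N$ on the same side. The gap $|h|\ge c/N$ gives $\|\cG'(z)\|\le X(z)^2\le CX(z_0)^2\le CN$, so that $\cG$ is again bounded. On the whole contour, therefore, $\|\cG-\cG_0\|\le C(N|z|)^{-1/2}$.

We finally use Cauchy's formula $K_\pm(t)=-(2\pi i)^{-1}\oint e^{\mp tz}\cG(z)\,dz$ on the appropriate square. It also holds for the frozen chains, by Fubini's theorem, because their spectral densities are bounded near zero. As $|\Re z|\ge|z|/\sqrt2$ on the contour, $K_\pm(t)$ differs from its frozen value by $O((Nt)^{-1/2})$. This proves Eqs.~\eqref{UV} and~\eqref{match} for the chain, with $\ka_j=k_{\ell_j}$ and $\tilde J_j=J_{\ell_j}$.

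For the gas we first replace $H$ by a bounded operator. We again compute $k$ with $\mu_N$. Let $W_0\psi$ consist of the values at $y=\ell_j$ of $\sqrt{k/2}\,(\psi\mp i\psi'/k)$. Choose a constant $c_0$ such that $V-\mu_N+c_0\ge1$, and define
\[
D=H-\mu_N+c_0,\qquad h=c_0-c_0^2D^{-1},\qquad W=c_0W_0D^{-1}.
\]
Then $h$ is an increasing function of $H$ vanishing at $\mu_N$, and $W$ is uniformly bounded by the local Sobolev inequality. Integration by parts gives $i\langle\phi,QD\psi\rangle-i\langle D\phi,Q\psi\rangle=(W_0\phi)^\dagger\si W_0\psi$, which is the commutator identity in Eq.~\eqref{comm}. On the levels with $E-\mu_N=O(1/N)$, the operators $h$ and $W$ agree with $H-\mu_N$ and $W_0$ up to a factor $1+O(1/N)$.

For a real solution of $H\psi=E\psi$, the amplitude $a=\sqrt{k/2}\,(\psi-i\psi'/k)$ satisfies
\[
\partial_ya=ika+\frac{\partial_yk}{2k}\,\bar a+\frac{i(E-\mu_N)}{2k}(a+\bar a),\qquad v\psi^2=2|a|^2+2\Re a^2 .
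\]
Thus $\partial_ya^2=2ika^2+O(|a|^2/N)$, while $N\partial_y|a|^2$ is the real part of $a^2$ times a piecewise Lipschitz function of $y/N$. Equations~\eqref{osc} and~\eqref{bulk} follow as before, with integrals in place of sums.

Take now the solution that is square integrable at $-\infty$, chosen real analytic in $E$. For $y\le N(x_--\vep/2)$ we have $V-E\ge c_\vep$, and hence $\psi'/\psi\ge\sqrt{c_\vep}$. For $|y/N-x_-|\le\vep$, the function $\cE=\psi'^2-(V-E)\psi^2$ satisfies $\partial_y\cE=-V'(y/N)\psi^2/N\ge c\psi^2/N$. At the right end of this window $\cE\le C\sqrt\vep\,|a|^2$. At the left end $-\cE\le C\psi^2$, which is exponentially small compared with the integral of $\psi^2$ over the window. This proves Eqs.~\eqref{turn} and~\eqref{mass}. Green's identity reads
\[
\int_{-\infty}^\ell\psi^2dy=\psi'\partial_E\psi-\psi\,\partial_E\psi'=2|a|^2\partial_E\arg a,
\]
so the derivation of the gap and of Eq.~\eqref{modes} is unchanged.

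At complex energies we put $u=c_0^2/(c_0-z)$, and take $\Lambda$ so large that $u<1$ at $z=\pm2\Lambda$. Then
\[
W(h-z)^{-1}=\frac u{c_0}\,W_0(D-u)^{-1},\qquad \cG(z)=W_0\big[(D-u)^{-1}-D^{-1}\big]W_0^\dagger .
\]
A column of $(D-u)^{-1}W_0^\dagger$ is the $L^2$ solution of $(D-u)f=0$ on $y\ne\ell_j$ with prescribed jumps of $f$ and $f'$ at $\ell_j$. These jumps do not depend on $u$. We approximate this solution by
\[
\chi(y/N)\,c_\pm\exp\Big(\pm i\int_{\ell_j}^y\xi(y'/N)\,dy'\Big)\quad\text{for }\pm(y-\ell_j)>0,\qquad \xi^2=u-c_0+\mu_N-V,
\]
where $\Im\xi\ge c|z|$ and the bounded constants $c_\pm$ are those of the frozen problem. The approximation has exactly the right jumps, and away from $\ell_j$ it leaves a remainder obeying the bounds in Eq.~\eqref{param}. The same is true for $u=0$, where $\Im\xi\ge1$. Applying $W_0$ to the difference of the two approximations gives exactly the column of $\cG_0$. Hence the estimates following Eq.~\eqref{param} remain valid.

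It remains to identify the frozen gas. We parametrize its Fermi momentum $k$ and its plane waves $e^{i\xi(y-\ell_j)}$ by
\[
k=\sqrt{c_0}\,\sin\frac\ka2,\qquad \xi=\sqrt{c_0}\,\cos\frac\ka2\,\tan\frac p2,\qquad\text{and set}\quad \tilde J=\frac{c_0}{4\cos^2(\ka/2)} .
\]
On such a wave $D=c_0\cos^2(\ka/2)/\cos^2(p/2)$, and $W_0$ takes the values $(k\pm\xi)/\sqrt{2k}$. Therefore $h=\tilde JE_\ka(p)$, and $(d\xi/dp)^{1/2}W$ takes the value $\tilde J^{1/2}w(p)$. The matrices~\eqref{M} of the frozen gas are thus precisely $M_\pm(t)=U^\ka_\pm(\tilde Jt)$, and $2\tilde J\sin^2\ka=2k^2=v\eta$. Equations~\eqref{comm} and~\eqref{UV}--\eqref{IR} are now established for both models.

In the next two steps we use only Eqs.~\eqref{comm} and~\eqref{UV}, for bounded self-adjoint operators $h$ with $P_-$ of finite rank. We let $W$ take values in $\mathbb C^d$, with $\si$ a direct sum of $d/2$ blocks $\pm\si_3$, where $\si_3=\operatorname{diag}(1,-1)$. This generality will let us apply the results to an auxiliary model. For $t\ge N$ the gap gives $K_\pm(t)\le e^{-c(t/N-1)}K_\pm(N)$. Together with Eq.~\eqref{UV} and the behavior of $U^\ka_\pm$, this implies that for all $t>0$
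\begin{equation}\label{bounds}
\|M_\pm(t)\|\le C\min(t,1,N/t)^{1/4},\qquad \Big\|M_\pm(t)-\frac I{2\pi}\Big\|\le C\big[t^{-1/4}+(t/N)^{1/4}\big].
\end{equation}

We first show that short and long times contribute separately to the moments of $AA^\dagger$. By Eq.~\eqref{Aint}, for an integer $r\ge1$ we have
\[
\tr(AA^\dagger)^r=\int_{\mathbb R_+^{2r}}\tr\big[\si K_+(t_1+t_2)\,\si K_-(t_2+t_3)\cdots\si K_-(t_{2r}+t_1)\big]\,dt_1\cdots dt_{2r}.
\]
Put $t_l=\tau e^{u_l}$ with $u_1=u_{2r+1}=0$, and $\ga_l=e^{u_l}+e^{u_{l+1}}$. The integral becomes $\int d\mathfrak m\int_0^\infty F[M]\,d\tau/\tau$, where
\[
F[M]=\Re\tr\big[\si M_+(\tau\ga_1)\,\si M_-(\tau\ga_2)\cdots\si M_-(\tau\ga_{2r})\big],\qquad
d\mathfrak m=\frac{du_2\cdots du_{2r}}{\prod_{l=1}^{2r}2\cosh\frac12(u_l-u_{l+1})}.
\]
For $M_\pm=I/2\pi$ the integrand equals $F_0=d\,(2\pi)^{-2r}$. The Fourier transform of $[4\pi\cosh(u/2)]^{-1}$ is $(2\cosh\pi s)^{-1}$, and therefore
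\[
c_r\equiv(2\pi)^{-2r}\int d\mathfrak m=\frac1{2\pi}\int_{-\infty}^\infty\frac{ds}{(2\cosh\pi s)^{2r}}=\frac14\,\cA(\nu^r).
\]

Suppose that $M_\pm(t)\to\hat U_\pm(t)$ and $M_\pm(Nt)\to\hat Y_\pm(t)$ pointwise, and split the integral at $\tau=\sqrt N$. By Eq.~\eqref{bounds}, for $\tau\le\sqrt N$ we have
\[
\big|F[M]-F_0\mathbf 1_{\tau>1}\big|\le C\min(\tau,1/\tau)^{1/4}\sum_l\big(\ga_l^{1/4}+\ga_l^{-1/4}\big).
\]
The right-hand side is integrable with respect to $d\mathfrak m\,d\tau/\tau$, because $\ga_l^{\pm1/4}\le2\exp(\frac14\sum_{l'}|u_{l'}-u_{l'+1}|)$. For $\tau\ge\sqrt N$ the same bound holds for $F[M]-F_0\mathbf 1_{\tau<N}$, with $\tau/N$ in place of $\tau$ on the right. Dominated convergence then gives
\begin{equation}\label{glue}
\tr(AA^\dagger)^r=d\,c_r\log N+\cU[\hat U]+\cY[\hat Y]+o(1),
\end{equation}
where
\[
\cU[\hat U]=\int d\mathfrak m\int_0^\infty\big(F[\hat U]-F_0\mathbf 1_{\tau>1}\big)\frac{d\tau}\tau,\qquad
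\cY[\hat Y]=\int d\mathfrak m\int_0^\infty\big(F[\hat Y]-F_0\mathbf 1_{\tau<1}\big)\frac{d\tau}\tau .
\]
Both functionals are additive under direct sums. They are invariant under $\si\to-\si$, under complex conjugation, and under conjugation by a constant diagonal unitary matrix. Finally, for $d\times d$ matrices a change of time scale gives
\begin{equation}\label{scale}
\cU[\hat U(\la\,\cdot)]=\cU[\hat U]+d\,c_r\log\la,\qquad \cY[\hat Y(\la\,\cdot)]=\cY[\hat Y]-d\,c_r\log\la .
\end{equation}

To pass from polynomials to entropies without losing the constant term, we need the uniform estimate
\begin{equation}\label{unif}
\Big|\tr g(AA^\dagger)-\frac d4\,\cA(g)\log N\Big|\le C\|g\|,\qquad g\in\cF_\de .
\end{equation}
Its proof combines a reduction to a Wiener--Hopf operator, which goes back to Landau and Widom~\cite{LW}, with Schatten quasinorm bounds in the spirit of Ref.~\cite{LSS}. We shall use Rotfel'd's inequality~\cite{Ro}: if $f$ is concave and nondecreasing on $[0,\infty)$ with $f(0)=0$, then $\tr f(|X+X'|)\le\tr f(|X|)+\tr f(|X'|)$ for compact operators $X,X'$. Thus $\tr|X|^\de$ is subadditive, and for nonnegative trace class operators
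\begin{equation}\label{rot}
|\tr f_\rho(X)-\tr f_\rho(X')|\le\rho^{1-\de}\tr|X-X'|^\de .
\end{equation}
By Eq.~\eqref{repr}, it suffices to bound the left-hand side of Eq.~\eqref{unif} by $C\rho^{1-\de}$ when $g=f_\rho$.

Let $\Gamma_\pm$ and $\Gamma_0$ be the operators on $L^2(\mathbb R_+;\mathbb C^d)$ with kernels $K_\pm(t+t')$ and $K_0(t+t')$, where
\[
K_0(t)=\frac I{2\pi}\int_{1/N}^1e^{-tE}dE .
\]
The function $tK_0(t)$ also satisfies Eq.~\eqref{bounds}. All three operators are therefore uniformly bounded, by Hilbert's inequality, and
\[
t\,\|K_\pm(t)-K_0(t)\|\le C\epsilon(t),\qquad \epsilon(t)\equiv\min(t,1/t)^{1/4}+\min(t/N,N/t)^{1/4}.
\]
Moreover, each kernel is the Laplace transform of a positive matrix measure, so that $\|K^{(n)}(t)\|\le C_nt^{-n}\|K(t/2)\|\le C_nt^{-n-1}$.

Divide the quadrant into the rectangles $[2^j,2^{j+1})\times(0,2^{j+1})$ and $(0,2^j)\times[2^j,2^{j+1})$, with $j\in\mathbb Z$. The part of $\Gamma_\pm-\Gamma_0$ supported on one of them has norm at most $C\epsilon(2^j)$. Cut the side $[2^j,2^{j+1})$ into $l$ equal intervals, and on each replace the kernel by its Taylor polynomial of degree $n-1$ in that variable. This gives an approximation of rank at most $dnl$, with an error of norm at most $C_nl^{-n}$. The $l$th singular value of this part is therefore at most $C_n\min(\epsilon(2^j),l^{-n})\le C_n\epsilon(2^j)^{1/2}l^{-n/2}$. Choosing $n>2/\de$, we obtain
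\begin{equation}\label{schatten}
\tr|\Gamma_\pm-\Gamma_0|^\de\le C\sum_{j\in\mathbb Z}\epsilon(2^j)^{\de/2}\le C .
\end{equation}

Equation~\eqref{Aint} reads $A=-iL_-\si L_+^\dagger$, where $L_\pm\phi=\int_0^\infty e^{-t|h|}P_\pm W^\dagger\phi(t)\,dt$ and $L_\pm^\dagger L_\pm=\Gamma_\pm$. Hence $AA^\dagger$ has the same nonzero eigenvalues as $\Gamma_-^{1/2}\si\Gamma_+\si\Gamma_-^{1/2}$. By Eqs.~\eqref{rot} and~\eqref{schatten}, replacing $\Gamma_+$ by $\Gamma_0$ changes the trace of $f_\rho$ by $O(\rho^{1-\de})$. The resulting operator has the same nonzero eigenvalues as $\Gamma_0^{1/2}\Gamma_-\Gamma_0^{1/2}$, in which we replace $\Gamma_-$ in the same way. Thus
\[
\tr f_\rho(AA^\dagger)=\tr f_\rho(\Gamma_0^2)+O(\rho^{1-\de}).
\]
In turn, the nonzero eigenvalues of $\Gamma_0$ are those of $d$ copies of the operator with kernel $[2\pi(E+E')]^{-1}$ on $L^2(1/N,1)$. In the variable $u=-\log E$ this is the convolution $\mathcal C_L$ with $[4\pi\cosh(u/2)]^{-1}$, truncated to an interval of length $L=\log N$.

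Put $\phi(L)=\tr f_\rho(\mathcal C_L^2)$. The off-diagonal blocks by which $\mathcal C_{2L}$ differs from $\mathcal C_L\oplus\mathcal C_L$ are, after rescaling $E$, a compression of the kernel $[2\pi(E+E')]^{-1}$ on $(0,1)\times(1,\infty)$ and its adjoint. The expansion
\[
\frac1{E+E'}=\sum_{n\ge0}\frac{(\frac12-E)^n}{(\frac12+E')^{n+1}}
\]
shows that this kernel has geometrically decaying singular values. Since $\|\mathcal C_L\|\le\frac12$, Eq.~\eqref{rot} gives $|\phi(2L)-2\phi(L)|\le C\rho^{1-\de}$. On the other hand, $\phi(L)/L\to\cA(f_\rho)/4$ as $L\to\infty$. This is Szeg\H o's first limit theorem: it holds for polynomials by dominated convergence, and extends to $f_\rho$ by uniform approximation of $f_\rho(\nu)/\nu$, as $\tr\mathcal C_L^2\le CL$. Iterating the doubling estimate we obtain $|\phi(L)-L\cA(f_\rho)/4|\le C\rho^{1-\de}$, which proves Eq.~\eqref{unif}.

The last step is to evaluate the constants in Eq.~\eqref{glue} on a solvable model. In $L^2(-\pi,\pi)$, with basis $e_n=e^{in\varphi}/\sqrt{2\pi}$, $n\in\mathbb Z+\frac12$, let $Q$ be multiplication by
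\[
\mathbf 1_\Omega(\varphi)=\sum_{j=1}^m(-1)^{m-j}\,\mathbf 1_{|\varphi|<\theta_j}.
\]
For integer $N$, let $P$ project onto the $2N$ modes with $|n|<N$, and write $A_0=PQ(1-P)$. Then $PQP$ is a Toeplitz matrix whose symbol jumps at the $2m$ points $\vt_b$. For real $|\be|<\frac12$, the Fisher--Hartwig theorem for pure jumps (Ref.~\cite{Ba}; see also Theorem~1.1 of Ref.~\cite{DIK}) states that
\begin{equation}\label{FH}
\det\big[1+(e^{2\pi i\be}-1)PQP\big]=e^{2iN\be|\Omega|}\,e^{-2\be^2\cL_0}\,\big[G(1+\be)G(1-\be)\big]^{2m}\,(1+o(1)).
\end{equation}
Here $G$ is the Barnes function, and
\begin{equation}\label{L0}
\cL_0\equiv m\log(2N)-\frac12\sum_{b\ne b'}\si_b\si_{b'}\log|e^{i\vt_b}-e^{i\vt_{b'}}|=\cL-\sum_{j=1}^m\log\frac{Tv(x_j)\eta(x_j)}\pi .
\end{equation}
The logarithm of the squared modulus of the determinant is $\tr g^\be(A_0A_0^\dagger)$, where $g^\be(\nu)=\log(1-4\nu\sin^2\pi\be)$.

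To compute the functionals~\eqref{AU} on $g^\be$, note that $\partial_\be g^\be(1/(4\cosh^2\pi s))=-2\pi\varpi(s)$, where
\[
\varpi(s)=\frac{\sin2\pi\be}{\cosh2\pi s+\cos2\pi\be},\qquad \int_{-\infty}^\infty\varpi(s)\cos(sy)\,ds=\frac{\sinh\be y}{\sinh(y/2)} .
\]
Letting $y\to0$ we get $\cA(g^\be)=-4\be^2$. Gauss's integral for $\Psi$ and an integration by parts give
\[
\int_{-\infty}^\infty\varpi(s)\Re\Psi(\tfrac12+is)\,ds=\int_0^\infty\Big[\frac{2\be e^{-y}}y-\frac{\sinh\be y}{2\sinh^2(y/2)}\Big]dy=\be\big[\Psi(1+\be)+\Psi(1-\be)-2\big].
\]
The last expression is the derivative of $\log[G(1+\be)G(1-\be)]$, so that $\Upsilon(g^\be)=4\log[G(1+\be)G(1-\be)]$. By Eq.~\eqref{FH}, the formula
\begin{equation}\label{toep}
\tr g(A_0A_0^\dagger)=\cA(g)\,\cL_0+m\Upsilon(g)+o(1)
\end{equation}
therefore holds for $g=g^\be$.

We now fit this model into our scheme, in a way that depends on a free parameter $\ka\in(0,\pi)$. Let $p(n)=2\arctan[(n/N)\tan(\ka/2)]$, and define
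\[
he_n=E_\ka(p(n))\,e_n,\qquad (We_n)_{b,\pm}=\sqrt{\frac{p'(n)}{2\pi}}\;e^{in\vt_b}\,w_\pm(p(n)).
\]
Then $d=4m$, $P_-=P$, $\|W\|\le C$ and $|h|\ge c/N$. For $n\ne n'$, elementary computations give
\begin{gather*}
Q_{nn'}=\sum_b\frac{\si_b\,e^{i(n'-n)\vt_b}}{2\pi i(n'-n)},\\
\frac{E_\ka(p(n'))-E_\ka(p(n))}{(n'-n)\sqrt{p'(n)p'(n')}}=2\sin\frac{p(n)+p(n')}2=w(p(n))^{\mathsf T}\si_3\,w(p(n')).
\end{gather*}
Hence Eq.~\eqref{comm} holds with $\si\otimes\si_3$ in place of $\si$. (On the diagonal both sides vanish, since $\sum_b\si_b=0$.)

Each entry of $K_\pm(t)$ is a sum over $n$ of $e^{in(\vt_b-\vt_{b'})}$ times an integrable function of $n$ whose total variation is $O(1/N)$, uniformly in $t$. For $b\ne b'$ the sum is $O(1/N)$, by summation by parts. For $b=b'$ it differs from the corresponding integral by $O(1/N)$. Thus Eq.~\eqref{UV} holds, with $2m$ copies of $U^\ka_\pm(t)$, and so does Eq.~\eqref{unif}. The series $\log(1-x\nu)=-\sum_rx^r\nu^r/r$ converges in $\cF_\de$ for $|x|<4$. The closed span of the functions $g^\be$ therefore contains every monomial $\nu^r$, and is all of $\cF_\de$. By Eq.~\eqref{unif}, Eq.~\eqref{toep} extends to every $g\in\cF_\de$.

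The levels of $h$ near zero are those with $n=\pm(N+l)$. With $\la=2\sin^2\ka$, their energies are $\la l/N+O(N^{-2})$ for fixed $l$. For each sign, the components $(b,\pm)$ of $We_n$ equal $(\la/2\pi N)^{1/2}[e^{\pm i(N+l)\vt_b}+o(1)]$, and the components $(b,\mp)$ are $o(N^{-1/2})$. In view of Eq.~\eqref{tail}, along a subsequence $M_\pm(Nt)$ tends to $Y_\pm(\la t)\oplus\overline{Y_\pm(\la t)}$, up to conjugation by a diagonal unitary matrix. Equations~\eqref{glue} and~\eqref{scale} then give
\[
\tfrac12\tr(A_0A_0^\dagger)^r=2mc_r\log N+m\,\cU_*+\cY[Y]+o(1),\qquad \cU_*\equiv\cU[U^\ka]-2c_r\log(2\sin^2\ka).
\]
Comparing with Eq.~\eqref{toep} for $g=\nu^r$, and noting that $\cL_0-m\log N$ is constant, we arrive at the exact identity
\begin{equation}\label{const}
2mc_r\log N+m\,\cU_*+\cY[Y]=2c_r\cL_0+\tfrac m2\Upsilon(\nu^r).
\end{equation}
In particular, $\cU_*$ does not depend on $\ka$.

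We return to the chain and the gas, for which $d=2m$. Inserting Eqs.~\eqref{UV}--\eqref{IR} into Eq.~\eqref{glue} and using Eq.~\eqref{scale}, we obtain
\[
\tr(AA^\dagger)^r=2mc_r\log N+\sum_{j=1}^m\Big(\cU_*+2c_r\log[v(x_j)\eta(x_j)]\Big)+\cY[Y]-2mc_r\log\frac\pi T+o(1).
\]
The right-hand side does not involve $\Phi$, so the formula holds without passing to a subsequence. By Eqs.~\eqref{const} and~\eqref{L0} it equals $2c_r\cL+\frac m2\Upsilon(\nu^r)+o(1)$, which is Eq.~\eqref{main} for $g=\nu^r$. By Eq.~\eqref{unif}, the remainder in Eq.~\eqref{main} is a linear functional on $\cF_\de$ that is bounded uniformly in $N$. Since it tends to zero on the dense subspace of polynomials, it tends to zero for every $g\in\cF_\de$. This completes the proof.

To sum up, the curved-space formula~\eqref{S} holds for the ground states of the models~\eqref{chain} and~\eqref{gas}, with no need for exact solvability. The background enters only through the short-time property~\eqref{UV}, which supplies the local cutoff, and the long-time property~\eqref{IR}, which supplies the conformal distance. For example, the Krawtchouk chain~\cite{FG21,BCN} has $J=\sqrt{p(1-p)x(1-x)}$ and $B=p+(1-2p)x$, with $0<p<1$. Our assumptions hold at any filling $\mu\in(0,1)$ other than $p$ and $1-p$. One finds $T=\pi$, and for a single cut at $x$
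\[
e^{\cL}=\frac{N\,[4J(x)^2-(B(x)-\mu)^2]^{3/2}}{p(1-p)\sqrt{x(1-x)\mu(1-\mu)}}.
\]

Equation~\eqref{main} also describes the number $\mathcal N$ of particles in the subsystem, whose characteristic function is $\langle e^{2\pi i\be\mathcal N}\rangle=\det[1+(e^{2\pi i\be}-1)PQP]$. Taking $g=g^\be$ with $|\be|<\frac12$, and then $g=\nu$, we get
\[
\big|\langle e^{2\pi i\be\mathcal N}\rangle\big|=e^{-\be^2\cL}\big[G(1+\be)G(1-\be)\big]^m(1+o(1)),\qquad
\operatorname{Var}\mathcal N=\frac{\cL+m(1+\ga_{\mathrm E})}{2\pi^2}+o(1),
\]
where $\ga_{\mathrm E}$ is Euler's constant. For the gas, the second formula proves the one-dimensional prediction of Ref.~\cite{SLMS}.

Several related problems are not covered by our argument. If the allowed region has more than one component, levels belonging to different wells can be resonant at the Fermi energy, and Eq.~\eqref{modes} must then be modified. Cuts approaching a turning point are also excluded. Finally, we have obtained no rate for the remainder in Eq.~\eqref{S}. A quantitative version of Eq.~\eqref{modes} would be a first step toward the parity oscillations conjectured in Refs.~\cite{FG21,BCN}, which should depend on the phases $\varphi_b$ that drop out at the order considered here.

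\end{document}
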